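# Self-distillation is optimal among all rotation-invariant learners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dang, Patil and Rinaldo proved that one round of self-distillation strictly improves a ridge teacher whose penalty is not a stationary point of the risk. Later work showed that repeated self-distillation is optimal among spectral filters. We prove that, in high-dimensional Gaussian regression with general covariance and signal, it is optimal among *all* rotation-invariant learning algorithms, linear or not. Equivalently, it attains the minimax risk over the rotations of any given problem. We give this risk in closed form. Starting from any ridge penalty, $k$ data-tuned rounds come within $O(1/k)$ of it, and this rate is sharp.

## 1. Setting, previous work and results

### Model

We observe $n$ independent copies of $(x,y)\in\mathbb R^p\times\mathbb R$, collected in $X\in\mathbb R^{n\times p}$ and $Y\in\mathbb R^n$. The risk of a fitted predictor $f$ is $R(f)=\mathbb E(y_0-f(x_0))^2$, where the expectation is over a fresh sample only.

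**Assumption A.** We have $x=\Sigma^{1/2}z$, where $z$ has independent entries of mean 0 and variance 1. These entries and $y$ have uniformly bounded fourth moments. Put $\beta=\Sigma^{-1}\mathbb E[xy]$ and $\sigma^2=\mathbb E(y-x^\top\beta)^2$, with $\sigma^2$ fixed. Let $(t_j,\phi_j)$ be the eigenpairs of $\Sigma$. As $n\to\infty$, we have $p/n\to\gamma$ and

$$\frac1p\sum_j\delta_{t_j}\Rightarrow H,\qquad \sum_j(\phi_j^\top\beta)^2\delta_{t_j}\Rightarrow G .$$

For a constant $M$, all of $t_j,\sigma^2,\gamma$ lie in $[1/M,M]$, and $\|\beta\|\le M$.

No linear model is assumed here. The **Gaussian model** is the special case $x\sim N(0,\Sigma)$, $y=x^\top\beta+\varepsilon$, with independent noise $\varepsilon\sim N(0,\sigma^2)$.

A *learner* is any measurable, possibly randomized, map from training sets to predictors. It is *rotation-invariant* if applying one orthogonal matrix to all training and test inputs leaves the joint law of its predictions unchanged. Examples are:

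- spectral filters $\varphi(X^\top X/n)X^\top Y/n$, including those with data-dependent invariant tuning;
- kernel methods with radial or inner-product kernels;
- fully connected neural networks with i.i.d. centered Gaussian first-layer initialization, trained by stochastic gradient descent (cf. [Ng]);
- cross-validated combinations of these.

### Self-distillation

Fix $\lambda>0$. Put $Q=(X^\top X/n+\lambda)^{-1}$, and let $\beta_\lambda=QX^\top Y/n$ be the ridge teacher. Starting from $\beta^{[0]}=\beta_\lambda$, round $j$ fits ridge, with the same $\lambda$, to the labels
$$(1-\xi_j)Y+\xi_jX\beta^{[j-1]},\qquad \xi_j\in\mathbb R .$$
With $T=I-\lambda Q$, induction gives (cf. [PDO])
$$\beta^{[k]}=\beta_\lambda+\sum_{i=1}^k\pi_i\,T^{i-1}(T-I)\beta_\lambda,\qquad \pi_i=\xi_k\xi_{k-1}\cdots\xi_{k-i+1}.$$
Since $(T-I)^j\beta_\lambda=\frac{\lambda^j}{j!}\partial_\lambda^j\beta_\lambda$, this reads
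$$\beta^{[k]}=D_c\beta_\lambda,\qquad D_c=1+\sum_{j=1}^kc_j\frac{\lambda^j}{j!}\partial_\lambda^j,\qquad c_j=\sum_{i\ge j}\binom{i-1}{j-1}\pi_i .$$
The map $\pi\mapsto c$ is a linear bijection, and every $\pi$ with nonzero entries comes from some $\xi$. So the attainable $c$ are dense in $\mathbb R^k$.

To tune the weights, let $K=XX^\top/n$ and $m_n(z)=n^{-1}\operatorname{tr}(K-z)^{-1}$, and solve one least-squares problem:
$$\hat c=\arg\min_c\|D_c\,r_\lambda\|^2,\qquad r_\lambda=\frac{(K+\lambda)^{-1}Y}{m_n(-\lambda)} .\tag{1}$$
Call the resulting predictor $\hat f_{k,\lambda}$. If some $\hat\pi_i$ vanishes, replace it by $1/n$; this affects no limit below.

### Best previous results

- Dang, Patil and Rinaldo [DPR] proved that one round strictly improves the teacher whenever $\partial_\lambda R(\beta_\lambda)\ne0$. At stationary penalties it gains nothing. They also computed the limiting one-round risk.
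- Lecoiu, Mukherjee and Sur [LMS] proved that self-distillation is optimal *among spectral filters*. With $s$ spikes, $s$ rounds suffice, using varying and possibly negative penalties. For general covariance, they show that it approaches the best continuous filter as the number of rounds grows, and they tune it by generalized cross-validation.
- Lu, Goodhill and Hu [LGH] attain the best spectral risk by a Krylov method, with rates when the optimal filter is analytic. They note that closed forms are known only in special cases, namely isotropic signals and spiked covariances.
- Stark, Köstenberger and Dörnemann [SKD] characterized when ridge is the best continuous filter.
- Against arbitrary estimators, Dicker [D] proved that ridge is asymptotically minimax over spheres when $\Sigma=I$. The lower bound of [WKJA] for invariant learners also uses rotationally symmetric inputs.

Thus, for general covariance, these results compare self-distillation only with other spectral filters.

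### New results

Let $\mu$ be the limiting spectral distribution of $K$. Its Stieltjes transform $m(z)$, $z\in\mathbb C^+$, is the unique solution in $\mathbb C^+$ of
$$z=\Lambda(m):=-\frac1m+\gamma\int\frac{t\,dH(t)}{1+tm}.\tag{2}$$
It extends continuously to $\mathbb R\setminus\{0\}$. Put
$$\mathcal B=\{s>0:\operatorname{Im}m(s)>0\},\qquad h(w)=\sigma^2+\int\frac{t\,dG(t)}{|1+tw|^2},$$
and define $R_*$ by
$$\boxed{\ \frac1{R_*}=\frac{(1-\gamma)_+}{\sigma^2}+\frac1\pi\int_{\mathcal B}\frac{\operatorname{Im}m(s)}{h(m(s))}\,ds .\ }\tag{3}$$
For $U\in O(p)$, let $P_U$ be the law of $(Ux,y)$, and let $R_U$ be the risk under $P_U$.

**Theorem 1 (no learner beats $R_*$).** Assume the Gaussian model and let $U$ be Haar distributed. Let $\hat f$ be the output of any learner trained on $n$ samples from $P_U$. The learner may depend on $(\Sigma,\beta,\sigma)$. Then for every $\delta>0$,
$$\mathbb P\big(R_U(\hat f)\le R_*-\delta\big)\to0 .$$
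In particular, every rotation-invariant learner has $R(\hat f)\ge R_*-o_{\mathbb P}(1)$ on the given problem itself.

**Theorem 2 (self-distillation reaches $R_*$ from every teacher).** Let Assumption A hold, and fix $\lambda>0$ and $k\ge1$.

(a) Both $R(\hat f_{k,\lambda})$ and $\inf_\xi R(\beta^{[k]})$ converge in probability to the number $R_k(\lambda)$ in (7). The teacher's risk converges to $R_0(\lambda)$.

(b) We have $0\le R_k(\lambda)-R_*\le C/k$, where $C$ depends only on $M$ and $\lambda$.

(c) For every $k$ there is a Gaussian model with $M=6$ in which $R_k(\lambda)-R_*\ge c_0/k$ for all $\lambda>0$. Here $c_0>0$ is universal.

**Corollary 3.** In the Gaussian model the following hold for every $\lambda>0$.

(a) For every rotation-invariant learner $\hat f$, we have $R(\hat f_{k,\lambda})\le R(\hat f)+C/k+o_{\mathbb P}(1)$.

(b) $\inf_{\hat f}\sup_U\mathbb E R_U(\hat f)\to R_*$, where the infimum is over all learners.

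(c) $R_k(\lambda)<R_0(\lambda)$ for all large $k$, whether or not $\lambda$ is stationary, unless $G=(\gamma\sigma^2/\lambda)H$. In that case no invariant learner asymptotically improves the teacher.

The main new result is Theorem 1, with Corollary 3(a,b). To my knowledge, formula (3) and the sharp rate $\Theta(1/k)$, which needs no smoothness of the optimal filter, are also new. Formula (3) also evaluates the spectral optimum of [LMS, LGH, SKD], since self-distillation is a spectral filter and spectral filters are invariant.

Theorem 2(a) overlaps with [LMS]; we prove it in the form needed here, under fourth moments and without a linear model. The exceptional case in Corollary 3(c) is the one found in [SKD] for spectral filters.

Unlike the one-round theorem of [DPR], Theorem 1 needs distributional assumptions, and Assumption A alone is not enough. For Gaussian $x$, the label $y=(\|x\|^2-\operatorname{tr}\Sigma)/\sqrt{2\operatorname{tr}\Sigma^2}$ has $\beta=0$, yet an invariant rule predicts it exactly.

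## 2. The spectral measure of the labels

We use the following classical facts.

- Under Assumption A, the spectral distribution of $K$ converges weakly to $\mu$ in probability [BZ], and $\operatorname{supp}\mu\subset[0,M(1+\sqrt\gamma)^2]$.
- The function $m$ extends continuously to $\mathbb R\setminus\{0\}$, and $\mu=(1-\gamma)_+\delta_0+\mu'(s)\,ds$ with $\mu'=\operatorname{Im}m/\pi$ [SC].
- If $w\neq0$ is real, $-1/w\notin\operatorname{supp}H$ and $\Lambda'(w)>0$, then $\Lambda(w)\notin\operatorname{supp}\mu$ and $m(\Lambda(w))=w$ [SC].

Define
$$F(z)=\sigma^2m(z)+\int\frac{t\,m(z)}{1+t\,m(z)}\,dG(t),\qquad\text{so that}\qquad \operatorname{Im}F=h(m)\operatorname{Im}m.\tag{4}$$
The integral term is analytic on $\mathbb C^+$, has nonnegative imaginary part, and equals $-z^{-1}\int t\,dG+O(z^{-2})$ at infinity. It is therefore the Stieltjes transform of a measure $\alpha$ of mass $\int t\,dG$. It is real and analytic on $\mathbb R\setminus[0,L]$, where $L=M(1+\sqrt M)^2+M$. So $F$ is the Stieltjes transform of the measure $\nu=\sigma^2\mu+\alpha$ on $[0,L]$.

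Let $g=d\mu/d\nu\in[0,\sigma^{-2}]$. By (4) and Stieltjes inversion, $g=1/h(m)$ on the open set $\mathcal B$. The integral term in (4) stays bounded as $z\uparrow0$, so $\alpha(\{0\})=0$. Since $\mu$ is carried by $\mathcal B\cup\{0\}$, formula (3) says
$$1/R_*=\int g\,d\mu=\|g\|^2_{L^2(\nu)}.\tag{5}$$

## 3. Proof of Theorem 2(a)

Let $\psi_\lambda(s)=1/\big((s+\lambda)\,m(-\lambda)\big)$ and
$$C_n(\lambda,\lambda')=\sigma^2+(\beta_\lambda-\beta)^\top\Sigma(\beta_{\lambda'}-\beta).$$

**Lemma 4.** Both $C_n(\lambda,\lambda')$ and $r_\lambda^\top r_{\lambda'}/n$ converge in probability to $\int\psi_\lambda\psi_{\lambda'}\,d\nu$. The same holds for all partial derivatives in $\lambda,\lambda'>0$.

*Proof.* This is a leave-one-out argument of a standard kind; related cross-risk estimates appear in [BDKPT].

Write $A=(K+\lambda)^{-1}$ and $m=m(-\lambda)$. A superscript $(i)$ means that sample $i$ is deleted, keeping the normalization $1/n$. Put $e_i=y_i-x_i^\top\beta_\lambda^{(i)}$ and $q_i=x_i^\top Q^{(i)}x_i/n$. The Sherman–Morrison formula gives
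$$A_{ii}=\frac1{\lambda(1+q_i)},\qquad (AY)_i=A_{ii}e_i,\qquad \beta_\lambda-\beta_\lambda^{(i)}=\frac{Q^{(i)}x_i\,e_i}{n(1+q_i)}.\tag{6}$$
In particular $\|\beta_\lambda-\beta^{(i)}_\lambda\|^2\le e_i^2/(n\lambda)$. We also have $\|\beta_\lambda^{(i)}\|^2\le\|Y\|^2/(n\lambda)$ and $\mathbb E(x^\top v)^4=O(\|v\|^4)$. Hence $\mathbb Ee_i^4=O(1)$.

The conditional variance of $q_i$ given the other samples is $O(1/n)$, and $|\operatorname{tr}\Sigma(Q-Q^{(i)})|\le M/\lambda$. So every $q_i$ is within $O(n^{-1/2})$ of $\operatorname{tr}(\Sigma Q)/n$ in $L^2$. It follows that $A_{11}-m_n(-\lambda)\to0$ in probability. As $A_{11}\le1/\lambda$, Hölder's inequality gives
$$(AY)_1=m\,e_1+o_{L^2}(1).$$

*The label measure.* Let $b=\mathbb E\beta_\lambda=\mathbb E[x_1(AY)_1]$. For scalar $W$ we have $\|\mathbb E[x_1W]\|\le\sqrt M\|W\|_{L^2}$. Therefore $b=m\Sigma(\beta-b)+o(1)$ in Euclidean norm, that is, $\beta-b=(I+m\Sigma)^{-1}\beta+o(1)$. Consequently
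$$\mathbb E\,Y^\top AY/n=m\,\mathbb E[y_1e_1]+o(1)=m\big(\sigma^2+\beta^\top\Sigma(\beta-b)\big)+o(1)\to F(-\lambda).$$
The quantity $\lambda Y^\top AY/n$ is the minimum of the ridge objective. Deleting sample $i$ changes it by at most $e_i^2/n$, so its variance is $O(1/n)$ by Efron–Stein.

Let $(s_i,u_i)$ be the eigenpairs of $K$ and set $\nu_n=n^{-1}\sum_i(u_i^\top Y)^2\delta_{s_i}$. Its Stieltjes transform converges to $F$ on the negative axis, and its mass converges to that of $\nu$. Thus $\nu_n\Rightarrow\nu$ in probability. This proves the claim for $r_\lambda^\top r_{\lambda'}/n$.

*The risk.* Use primes for quantities at $\lambda'$. By (6), $C_n-C_n^{(i)}$ is a sum of three terms. Two are bounded by $|e_i||x_i^\top v|/n$ and $|e_i'||x_i^\top v'|/n$, where $v,v'$ are independent of sample $i$ and have norms bounded in $L^4$. The third is $O(|e_ie_i'|/n)$. So $\|C_n-C_n^{(i)}\|_{L^2}=O(1/n)$, and $\operatorname{Var}C_n=O(1/n)$ by Efron–Stein. By exchangeability and uniform integrability,
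$$\mathbb EC_n=\mathbb E[e_1e_1']+o(1)=\frac{\mathbb E\,Y^\top AA'Y}{n\,mm'}+o(1)\to\int\psi_\lambda\psi_{\lambda'}\,d\nu .$$

*Derivatives.* The functions $C_n$, $Y^\top AA'Y/n$ and $m_n(-\lambda)$ are analytic on $\{\operatorname{Re}\lambda,\operatorname{Re}\lambda'>0\}$. On compact subsets they are $O(1+\|Y\|^2/n)$. Vitali's theorem, applied along almost surely convergent subsequences, gives convergence of the derivatives. ∎

By Lemma 4, the coefficients of the two quadratics $c\mapsto R(D_c\beta_\lambda)$ and $c\mapsto\|D_cr_\lambda\|^2/n$ converge to those of $c\mapsto\int(D_c\psi_\lambda)^2d\nu$.

Let $V_k=\operatorname{span}\{(s+\lambda)^{-j}:1\le j\le k+1\}$. We have $\int\psi_\lambda\,d\mu=1$ for all $\lambda$, and $\partial_\lambda^j\psi_\lambda$ has a pole of order exactly $j+1$. Hence $c\mapsto D_c\psi_\lambda$ is an affine bijection onto
$$\{\psi\in V_k:\textstyle\int\psi\,d\mu=1\}=\{\psi\in V_k:\langle\psi,g\rangle_{L^2(\nu)}=1\}.$$
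Since $\nu$ has infinite support, the limiting quadratic is strictly convex. So the minimizers and the minima converge. By Cauchy–Schwarz, the limiting minimum is
$$R_k(\lambda)=\|\Pi_kg\|^{-2}_{L^2(\nu)},\tag{7}$$
where $\Pi_k$ is the orthogonal projection onto $V_k$. This proves (a), including the case $k=0$. ∎

Combining (5) and (7) gives
$$\frac1{R_*}-\frac1{R_k(\lambda)}=\min_{\psi\in V_k}\|g-\psi\|^2_{L^2(\nu)}.\tag{8}$$
By Stone–Weierstrass, $\bigcup_kV_k$ is dense in $L^2(\nu)$, so $R_k(\lambda)\downarrow R_*$.

## 4. Proof of Theorem 1

An invariant learner sees only the Gram matrix and the labels. We first reduce prediction to denoising the labels given $K$. We then show that, within a narrow spectral window of $K$, the signal is nearly uniform on a sphere, where linear denoising is asymptotically optimal.

In §§4.1–4.4, $n$ counts all samples, including the test sample; only $p/n\to\gamma$ is used. We may take $\Sigma$ diagonal. Write
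$$Y=a+\varepsilon,\qquad a=X\beta,\qquad \hat a=\mathbb E[a\mid K,Y],\qquad \mathsf M_n=\mathbb E\|a-\hat a\|^2/n .$$

### 4.1 Reduction to denoising

**Lemma 5.** Every learner trained on $n-1$ samples from $P_U$, with $U$ Haar, satisfies $\mathbb ER_U(\hat f)\ge\sigma^4/(\sigma^2-\mathsf M_n)$.

*Proof.* Assume the expected risk is finite, and use sample $n$ as the test point. Let $\bar y$ be the prediction averaged over $U$ and over the learner's randomness. By Jensen's inequality, $\mathbb E(y_n-\bar y)^2\le\mathbb ER_U(\hat f)$. The average is unchanged under $X\mapsto XO$ for $O\in O(p)$, so it is a function of $(K,y_1,\dots,y_{n-1})$.

Put $\hat\varepsilon=\mathbb E[\varepsilon\mid K,Y]$. Since $y_n-\bar y$ is a function of $(K,Y)$, and $\varepsilon_n$ is independent of $(a_n,\bar y)$,
$$\mathbb E[(y_n-\bar y)\hat\varepsilon_n]=\mathbb E[(y_n-\bar y)\varepsilon_n]=\sigma^2 .$$
Also $\varepsilon-\hat\varepsilon=\hat a-a$, so exchangeability gives $\mathbb E\hat\varepsilon_n^2=\sigma^2-\mathsf M_n$. Apply Cauchy–Schwarz. ∎

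From now on, coordinates of $a,\hat a,\varepsilon,Y$ refer to an eigenbasis $(u_i)$ chosen measurably from $K$. For $s>0$ define
$$\ell=n^{-4/5},\qquad I=I(s)=\{i:s_i\in[s,s+\ell)\},\qquad d=|I| .$$
For $s\in\mathcal B$ put $\rho(s)=h(m(s))-\sigma^2$.

### 4.2 Signal energy in a window

**Lemma 6.** For fixed $s\in\mathcal B$, we have $d/(n\ell)\to\mu'(s)$ and $\|a_I\|^2/d\to\rho(s)$ in probability.

*Proof.* This is a weak local law, proved by the usual resolvent method (cf. [KY]). We include the proof because no regularity of $H$ is assumed.

Write the columns of $X$ as $\sqrt{t_j}Z_j$, with independent $Z_j\sim N(0,I_n)$. Let $A=(K-z)^{-1}$. For a set $J$ of at most two columns, let $A^J$ be the resolvent with those columns deleted. Then
$$|\operatorname{tr}A^J-\operatorname{tr}A|\le\frac2{\operatorname{Im}z},\qquad \|A^J\|_F^2=\frac{\operatorname{Im}\operatorname{tr}A^J}{\operatorname{Im}z}.$$
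Let $\mathcal D=\{z:|z-s|\le1,\ \operatorname{Im}z\ge n^{-9/10}\}$. Apply the Hanson–Wright inequality conditionally on $A^J$, with a union bound over $J$ and a polynomially fine net of $\mathcal D$. With probability tending to one,
$$\big|Z_j^\top A^JZ_l/n-\delta_{jl}\,m_n(z)\big|\le n^{-1/25}(1+|m_n(z)|)\tag{9}$$
for all $z\in\mathcal D$, all $J$, and all $j,l\in J$. We work on this event.

Put $W_{jl}=Z_j^\top AZ_l/n$ and $w_j^J=Z_j^\top A^JZ_j/n$. Sherman–Morrison gives
$$W_{jj}=\frac{w_j^{\{j\}}}{1+t_jw_j^{\{j\}}},\qquad W_{jl}=\frac{Z_j^\top A^{\{j,l\}}Z_l/n}{(1+t_jw_j^{\{j\}})(1+t_lw_l^{\{j,l\}})}\quad(j\ne l).$$
Fix a closed disc $B\subset\mathbb C^+$. At every $z\in\mathcal D$ with $m_n(z)\in B$, the denominators are bounded away from zero by (9). So, uniformly over such $z$ and over $j\ne l$,
$$W_{jj}=\frac{m_n}{1+t_jm_n}+o(1),\qquad W_{jl}=o(1).\tag{10}$$
The identity $1+zm_n=n^{-1}\sum_jt_jW_{jj}$ then gives $\Lambda(m_n(z))=z+o(1)$ at these points.

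The function $\Lambda$ is analytic and nonconstant. So we may take $B$ centered at $m(s)$ and arbitrarily small, with $|\Lambda-s|\ge2c$ on $\partial B$ for some $c>0$. For large $n$, $m_n$ then avoids $\partial B$ on the connected set $\mathcal D\cap\{|z-s|\le c\}$. For a small fixed $\eta>0$, the global law puts $m_n(s+i\eta)$ inside $B$ with probability tending to one. Hence $m_n\in B$ on that whole connected set. We conclude that, for each fixed $\zeta\in\mathbb C^+$,
$$m_n(s+\ell\zeta)\to m(s)\quad\text{in probability}.$$

Next, $a^\top Aa/n=\sum_{j,l}b_jb_lW_{jl}$ with $b_j=\sqrt{t_j}\beta_j$. Multiply the $Z_j$ by independent random signs. This preserves their joint law and leaves $K$ unchanged. Averaged over the signs, the off-diagonal sum has second absolute moment
$$2\sum_{j\ne l}b_j^2b_l^2|W_{jl}|^2\le2\|b\|^4\max_{j\neq l}|W_{jl}|^2 .$$
So (10) gives, at $z=s+\ell\zeta$,
$$\operatorname{Im}(a^\top Aa/n)\to\rho(s)\operatorname{Im}m(s)\quad\text{in probability}.$$

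We have shown that the Poisson integrals of the positive measures
$$\frac1{n\ell}\sum_i\delta_{(s_i-s)/\ell},\qquad\frac1{n\ell}\sum_ia_i^2\,\delta_{(s_i-s)/\ell}$$
converge at each point of $\mathbb C^+$ to the constants $\mu'(s)$ and $\rho(s)\mu'(s)$. By uniqueness in the Herglotz representation, the measures converge vaguely, in probability, to those multiples of Lebesgue measure. Evaluate them on $[0,1)$. ∎

### 4.3 The orientation within a window is nearly uniform

Let $r=\min(n,p)$. Almost surely the positive eigenvalues of $K$ are $s_1>\dots>s_r$. Lebesgue measure on $n\times p$ matrices is invariant under right multiplication by $O(p)$, and this action is transitive on each fibre of $X\mapsto K$. So we may generate $X$ by first drawing $K$ and then setting
$$X=\sqrt n\sum_{i\le r}\sqrt{s_i}\,u_iv_i^\top .$$
Here, given $K$, the matrix $V=(v_1,\dots,v_p)\in O(p)$ has density proportional to $e^{-\mathcal E}$ with respect to Haar measure, where
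$$\mathcal E(V)=\frac n2\sum_{i\le r}s_i\Omega_{ii},\qquad\Omega_{ij}=v_i^\top\Sigma^{-1}v_j .$$

Let $SO(I)\cong SO(d)$ be the group of rotations of the columns indexed by $I$. Condition on $K$ and on the coset $V\cdot SO(I)$. Let $\tau(s)$ be the total variation distance between the conditional law of $V$ and the uniform law on that coset.

**Lemma 7.** Every subsequence has a further subsequence along which $\tau(s)\to0$ in probability for almost every $s\in\mathcal B$.

*Proof.* For $i<j\le r$, let $L_{ij}$ be the infinitesimal rotation with $L_{ij}v_i=v_j$ and $L_{ij}v_j=-v_i$. Then
$$L_{ij}\mathcal E=n(s_i-s_j)\Omega_{ij},\qquad L_{ij}^2\mathcal E=n(s_i-s_j)(\Omega_{jj}-\Omega_{ii}).$$
Put $\omega_i=\mathbb E[\Omega_{ii}\mid K]\in[0,M]$. Integration by parts against Haar measure gives
$$\mathbb E[(L_{ij}\mathcal E)^2\mid K]=\mathbb E[L_{ij}^2\mathcal E\mid K]=n(s_i-s_j)(\omega_j-\omega_i).\tag{11}$$
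The left side is nonnegative, so $\omega_1\le\dots\le\omega_r$. This monotonicity is the key point, because it bounds the total variation of the sequence $(\omega_i)$ by $M$.

Let $\operatorname{osc}(s)=\max_I\omega_i-\min_I\omega_i$, set to zero if $I$ is empty. It is the sum of $\omega_{i+1}-\omega_i$ over consecutive pairs in $I(s)$. Each pair lies in $I(s)$ for a set of $s$ of measure at most $\ell$. Hence
$$\int_0^\infty\operatorname{osc}(s)\,ds\le M\ell.\tag{12}$$

If $d\le1$ then $\tau=0$. For $d\ge2$, the Casimir operator $-\sum_{i<j\in I}L_{ij}^2$ on $SO(d)$ has spectral gap at least 1. Indeed, it is scalar on each irreducible representation, and the eigenvalues of each $-L_{ij}^2$ are squares of integers.

Let $q$ be the conditional density of $V$ on its coset. Le Cam's inequality and the Poincaré inequality for $\sqrt q$ give
$$\tau(s)^2\le1-\Big(\int\sqrt q\Big)^2\le\frac14\sum_{i<j\in I}\int(L_{ij}\mathcal E)^2q .$$
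Average over the coset and use (11):
$$\mathbb E[\tau(s)^2\mid K]\le d^2\,n\ell\operatorname{osc}(s)=\Big(\frac d{n\ell}\Big)^2(n\ell)^3\operatorname{osc}(s).$$
The first factor is bounded in probability by Lemma 6. By (12),
$$\int_0^\infty(n\ell)^3\,\mathbb E\operatorname{osc}(s)\,ds\le Mn^3\ell^4=Mn^{-1/5}.$$
So the integrand tends to zero almost everywhere along a further subsequence. Since $\tau\le1$, the lemma follows. ∎

### 4.4 The denoising bound

**Lemma 8.** $\displaystyle\liminf_n\mathsf M_n\ge\int_{\mathcal B}\frac{\sigma^2\rho}{\sigma^2+\rho}\,d\mu$.

*Proof.* Pass to a subsequence that attains the lower limit and satisfies Lemma 7. Fix $s\in\mathcal B$ with $\tau(s)\to0$ in probability. By Lemma 6, $d\to\infty$ in probability.

We have $a_i=\sqrt{ns_i}\,v_i^\top\beta$. Put $\theta=\sqrt{ns}\,(v_i^\top\beta)_{i\in I}$. By Lemma 6,
$$\|a_I-\theta\|\le(\ell/s)\|\theta\|=o_{\mathbb P}(1),\qquad\|\theta\|^2/d\to\rho(s).$$
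Condition on $K$, on the coset $V\cdot SO(I)$, and on $(\varepsilon_i)_{i\notin I}$. These determine $d$, $\|\theta\|$ and $(Y_i)_{i\notin I}$. So $\hat a_I$ is now a function $\varphi(Y_I)$ of $Y_I$ alone.

The conditional law of $(\theta,Y_I)$ is within total variation distance $\tau(s)+\ell\|\theta\|/(s\sigma)=o_{\mathbb P}(1)$ of the law of $(\theta^*,Y^*)$. Here $\theta^*$ is uniform on the sphere of radius $\|\theta\|$, and $Y^*=\theta^*+N(0,\sigma^2I_d)$. The second term in the distance accounts for shifting the Gaussian mean from $a_I$ to $\theta$.

For the spherical problem we use a classical argument going back to Stein. Let $\theta_\perp$ be the component of $\theta^*$ orthogonal to $Y^*$. Let $e\perp Y^*$ be a unit vector, depending only on $Y^*$, with $\varphi(Y^*)\in\operatorname{span}(Y^*,e)$. Then
$$\|\theta^*-\varphi(Y^*)\|^2\ge\|\theta_\perp\|^2-\langle\theta_\perp,e\rangle^2 .$$
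Given $Y^*$, the law of $\theta_\perp$ is invariant under rotations fixing $Y^*$. Hence $\mathbb E\langle\theta_\perp,e\rangle^2\le\|\theta\|^2/(d-1)$, whatever $\varphi$ is. The law of large numbers gives
$$\frac{\|\theta_\perp\|^2}d=\frac{\|\theta^*\|^2}d-\frac{\langle\theta^*,Y^*\rangle^2}{d\,\|Y^*\|^2}\to\rho-\frac{\rho^2}{\rho+\sigma^2}=\frac{\sigma^2\rho}{\sigma^2+\rho}.$$

Transferring back through the total variation bound, we obtain
$$\frac{\|a_I-\hat a_I\|^2}{n\ell}\ge\mu'(s)\frac{\sigma^2\rho(s)}{\sigma^2+\rho(s)}-o_{\mathbb P}(1).$$
The left side is nonnegative, so the lower limit of its expectation obeys the same bound. Finally, each index lies in $I(s)$ for a set of $s$ of measure at most $\ell$, so
$$\mathsf M_n\ge\int_{\mathcal B}\frac{\mathbb E\|a_{I(s)}-\hat a_{I(s)}\|^2}{n\ell}\,ds .$$
Fatou's lemma completes the proof. ∎

### 4.5 Conclusion

By Lemma 8 and (3),
$$\limsup_n(\sigma^2-\mathsf M_n)\le\sigma^2\mu(\{0\})+\int_{\mathcal B}\frac{\sigma^4}{\sigma^2+\rho}\,d\mu=\frac{\sigma^4}{R_*}.$$
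Lemma 5 now gives, for every sequence of learners,
$$\liminf_n\mathbb ER_U(\hat f)\ge R_*.\tag{13}$$

It remains to turn this into a bound in probability. Suppose that $\mathbb P(R_U(\hat f)\le R_*-\delta)\ge\delta$ along a subsequence, for some $\delta>0$. By §3, choose $k$ with $R_k(1)\le R_*+\delta^2/4$. Choose a constant $b$ with $\mathbb E(|y|-b)_+^2\le\delta^2/4$ for all $n$. Clipping a predictor to $[-b,b]$ raises its risk by at most this amount.

Clip both $\hat f$ and $\hat f_{k,1}$, and select the one with the smaller error on $\lceil\sqrt n\rceil$ extra samples. The risk of the selected predictor is bounded by a constant. By Chebyshev's inequality it is also at most
$$\min\{R_U(\hat f),R_k(1)\}+\delta^2/4+o_{\mathbb P}(1).$$
Its expectation is therefore at most $R_*-\delta^2/2+o(1)$. The extra samples do not change $\gamma$, so this contradicts (13).

For an invariant learner, the law of $R_U(\hat f)$ does not depend on $U$. This gives the last assertion of Theorem 1. ∎

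## 5. The number of rounds

### 5.1 Proof of Theorem 2(b)

Constants in this subsection depend only on $M$ and $\lambda$. Since $\psi_\lambda\le(L+\lambda)/\lambda$ on $[0,L]$, we have $R_*\le R_k\le R_0\le C$. By (8), it suffices to find $\psi\in V_k$ with $\|g-\psi\|^2_{L^2(\nu)}\le C/k$.

**Step 1: smoothing.** Let $P_\eta(u)=\eta/(\pi(u^2+\eta^2))$ be the Poisson kernel. By (4),
$$g_\eta(u):=\frac{P_\eta*\mu(u)}{P_\eta*\nu(u)}=\frac1{h(m(u+i\eta))}.$$
Under the measure $P_\eta(u-s)\,du\,d\nu(s)$, the function $g_\eta(u)$ is the conditional expectation of $g(s)$ given $u$. Therefore
$$\mathcal G(\eta):=\iint\big(g(s)-g_\eta(u)\big)^2P_\eta(u-s)\,du\,d\nu(s)=\frac1{R_*}-\chi(\eta),$$
where
$$\chi(\eta)=\frac1\pi\int\Phi(m(u+i\eta))\,du,\qquad\Phi(w)=\frac{\operatorname{Im}w}{h(w)} .$$
Replacing $g_\eta$ by a bounded continuous function $\varphi$ can only increase the double integral, which then tends to $\|g-\varphi\|_{L^2(\nu)}^2$ as $\eta\to0$. Such $\varphi$ are dense, so $\mathcal G(0+)=0$.

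**Step 2: $\mathcal G(\eta)\le C\eta$.** The functions $\operatorname{Im}w$ and $h(w)\operatorname{Im}w$ are positive and harmonic on $\mathbb C^+$. For positive harmonic $f_1,f_2$ one has $\Delta(f_1^2/f_2)=2f_2|\nabla(f_1/f_2)|^2$. Hence
$$\Delta\Phi=2\operatorname{Im}w\;|\nabla h|^2/h^3\ge0 .$$
From $|1+tw|\ge t\operatorname{Im}w$ we get $|\nabla h|\le2h/\operatorname{Im}w$, and so $|\nabla\Phi|\le3/\sigma^2$. The divergence theorem then bounds the integral of $\Delta\Phi$ over $\{|w|\le2M,\ \operatorname{Im}w\ge\epsilon\}$ by $C$, uniformly in $\epsilon>0$. For $|w|\ge2M$ we have $|\nabla h|\le C|w|^{-3}$, so $\Delta\Phi\le C|w|^{-5}$. Thus
$$\int_{\mathbb C^+}\Delta\Phi\le C.$$

Let $\Psi=\Phi\circ m=(\operatorname{Im}m)^2/\operatorname{Im}F$. Derivative estimates for positive harmonic functions give $|\nabla^j\Psi|\le C\Psi/\eta^j$ for $j=1,2$. Also $\Psi(u+i\eta)=O(u^{-2})$, locally uniformly in $\eta>0$. We may therefore differentiate under the integral, and $\int\partial_u^2\Psi\,du=0$. This gives
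$$\chi''(\eta)=\frac1\pi\int\Delta\Psi(u+i\eta)\,du\ge0 .$$
A bounded convex function on $(0,\infty)$ has derivative tending to zero at infinity. Moreover $m$ is injective, by (2). Changing variables $w=m(z)$ gives
$$\mathcal G'(\eta)=-\chi'(\eta)=\frac1\pi\int_{\operatorname{Im}z>\eta}(\Delta\Phi)(m(z))\,|m'(z)|^2\le\frac1\pi\int_{\mathbb C^+}\Delta\Phi\le C .$$
Integrating from $0$ proves the claim.

**Step 3: approximation in $V_k$.** Take $\eta=1/k$. Put $v(s)=\lambda/(s+\lambda)$ and $\vartheta(s)=\arccos(v(s)/2)$. The map $\vartheta$ is a diffeomorphism from $[-\lambda/4,L+1]$ onto an interval inside $(0,\pi/2)$.

Define an even function on the circle that equals $g_\eta(u)$ at $\pm\vartheta(u)$ for $u\in[-\lambda/4,L+1]$, and is zero elsewhere. Its $k$th Fejér mean is a polynomial $P$ of degree at most $k$ in $v=2\cos\vartheta$, with $|P(0)|\le\sigma^{-2}$.

The Fejér kernel is a probability density bounded by $C\min\{k,1/(k\vartheta^2)\}$ on $[-\pi,\pi]$. For $s\in[0,L]$ and $u\in[-\lambda/4,L+1]$, its value at $\vartheta(s)-\vartheta(u)$ is thus at most $CP_\eta(u-s)$. All other points of the circle are bounded away from $\vartheta(s)$, and receive total weight at most $C/k$. Jensen's inequality gives
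$$\int\big(P(v(s))-g(s)\big)^2d\nu(s)\le C\,\mathcal G(1/k)+C/k\le C'/k .$$
Finally, $\psi=P(v)-P(0)(1-v)^{k+1}$ belongs to $V_k$. On $[0,L]$ it differs from $P(v)$ by at most $\sigma^{-2}(L/(L+\lambda))^{k+1}$. ∎

### 5.2 Proof of Theorem 2(c)

We construct a problem in which $g$ oscillates more often than any function in $V_k$ can. Take $\gamma=\sigma^2=1$, $J=2(k+1)$ and $\epsilon=10^{-3}J^{-2}$. With $t_j=4+j/J$ and $t_j'=t_j+1/(2J)$, set
$$H=(1-J\epsilon)\delta_1+\epsilon\sum_{j=1}^J\delta_{t_j},\qquad G=\epsilon\sum_{j=1}^J\delta_{t_j'} .$$
This is realized by giving $\Sigma$ the simple eigenvalues $t_1',\dots,t_J'$ and placing $\beta$ in the span of their eigenvectors.

In the variable $\kappa=-1/m$, equation (2) becomes
$$z=\Xi(\kappa):=\kappa+\int t\,dH+\int\frac{t^2\,dH(t)}{\kappa-t}.$$
Let $\Gamma_j$ be the circle of radius $1/(2J)$ about $t_j$. It passes through $t'_{j-1}$ and $t'_j$. On it,
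$$\Theta(\kappa):=\int\frac{t^2\,dH(t)}{|\kappa-t|^2}\le\frac19+25\,\epsilon J^2(4+\pi^2)<\frac12 .$$
This has three consequences.

- Since $\operatorname{Im}\Xi=(1-\Theta)\operatorname{Im}\kappa$, the map $\Xi$ sends the upper half of $\Gamma_j$ into $\mathbb C^+$, and $m(\Xi(\kappa))=-1/\kappa$ there.
- Since $\Xi'(t_j')=1-\Theta(t_j')\ge\frac12$, the point $z_j=\Xi(t_j')$ lies outside $\operatorname{supp}\mu$.
- By Cauchy–Schwarz, $(z_j-z_{j-1})/(t'_j-t'_{j-1})\ge\frac12$. So $z_0<\dots<z_J$.

Integrating $m$ along $\Xi(\Gamma_j)$ and taking the residue at $t_j$ gives
$$\mu\big((z_{j-1},z_j)\big)=\frac1{2\pi i}\oint_{\Gamma_j}\frac{\Xi'(\kappa)}\kappa\,d\kappa=\epsilon .$$
The Stieltjes transform of $\alpha$ is $\int t\,(t-\kappa)^{-1}dG(t)$. So for $j\ge1$, $\nu$ has an atom at $z_j$ of mass $\epsilon t_j'\Xi'(t_j')\ge2\epsilon$, and $g(z_j)=0$. The total mass of $\alpha$ is at most $6J\epsilon$.

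Let $\psi\in V_k$. The function $\psi-1/56$ is a nonzero polynomial of degree at most $k+1$ in $1/(s+\lambda)$. It therefore has constant sign on at least $J/2$ of the intervals $(z_{j-1},z_j)$. There are two cases.

*Case 1: $\psi>1/56$ on at least $J/4$ of the intervals.* Their right endpoints give $\|g-\psi\|^2_{L^2(\nu)}\ge J\epsilon/(2\cdot56^2)$.

*Case 2: $\psi<1/56$ on a union $E$ of at least $J/4$ of the intervals.* Then $\mu(E)\ge J\epsilon/4$ and $\nu(E)\le7J\epsilon$, so $\int_E(g-\psi)\,d\nu\ge J\epsilon/8$. Cauchy–Schwarz gives $\|g-\psi\|^2_{L^2(\nu)}\ge J\epsilon/448$.

In both cases the squared distance is at least $c_0/k$, because $J\epsilon=10^{-3}/(2k+2)$. Since $R_k\ge R_*\ge1$, identity (8) gives $R_k-R_*\ge c_0/k$. ∎

## 6. Proof of Corollary 3

Part (a) combines Theorems 1 and 2.

For (b), the lower bound is (13). For the upper bound, use $D_c\beta_\lambda$, where $c$ is the deterministic minimizer of the limiting quadratic in §3. This learner is invariant. Its risk is $O(1+\|Y\|^2/n)$, hence uniformly integrable. So its expected risk tends to $R_k(\lambda)$, uniformly in $U$. Let $k\to\infty$.

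For (c), recall that $R_k\downarrow R_*$. So it suffices to determine when $R_0(\lambda)=R_*$. By (8), this happens exactly when $g\in V_0$, that is, when $d\nu=c\,(s+\lambda)\,d\mu$ for some $c>0$. By (2), the Stieltjes transform of $(s+\lambda)\,d\mu$ is
$$1+(z+\lambda)m=\lambda m+\gamma\int\frac{tm}{1+tm}\,dH(t).$$
Comparing with (4), the condition becomes
$$\sigma^2+\int\frac{t\,dG(t)}{1+tw}=c\lambda+c\gamma\int\frac{t\,dH(t)}{1+tw}$$
for all $w$ in the open set $m(\mathbb C^+)$, and hence for all $w\in\mathbb C^+$. Letting $w\to\infty$ gives $c=\sigma^2/\lambda$. Uniqueness of Stieltjes transforms then gives $G=(\gamma\sigma^2/\lambda)H$. The converse is immediate, and the final assertion follows from Theorem 1. ∎

**Remark (the one-round tuning rule).** For $k=1$, rule (1) differs from the rule in the February 2026 version of [DPR]. Put $B=\lambda(K+\lambda)^{-1}$ and $b_j=\operatorname{tr}B^j/n$. That rule uses the residual $r_{\rm pd}=(2B-B^2)Y/(2b_1-b_2)$. Direct calculation gives
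$$\lambda\,\partial_\lambda r_\lambda=\frac{(b_2B-b_1B^2)Y}{b_1^2}=\Big(2-\frac{b_2}{b_1}\Big)(r_{\rm pd}-r_\lambda).$$
The two rules therefore give the same estimate of the optimal risk. However, the weight in [DPR] equals $(2-b_2/b_1)\hat c_1$, and $b_2/b_1$ has a limit strictly below 1. By §3, $\hat c_1$ is consistent for the optimal weight. So the weight in [DPR] must be divided by this factor to be consistent whenever the limiting optimal weight is nonzero.
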